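\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Finite presentation of wreath products]
{Finite presentation of wreath products, by erasing letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's criterion for a permutational
wreath product $W\wr_X G$ to be finitely presented. The conditions on
$W$, on the stabilizers and on the orbits in $X^2$ are read off an
arbitrary finite set of defining relators, each by erasing some of the
letters. The argument needs neither graph products nor approximating
sequences of groups.
\end{abstract}
\maketitle

\section{Introduction}

Consider two groups $W$ and $G$, and an action of $G$ on a set $X$. We
write $W^{(X)}$ for the group of finitely supported functions $X\to W$,
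and $W\wr_X G=W^{(X)}\rtimes G$ for the {\em permutational wreath
product}, in which $G$ permutes the coordinates.

Baumslag \cite{Bau} showed that, for $W\neq\{1\}$ and $X=G$ with the
regular action, this group can be finitely presented only when $G$ is
finite. The general case was settled by Cornulier
\cite[Theorem 1.1]{Cor}.

\begin{thm}[Cornulier]\label{main}
Assume that $W\neq\{1\}$ and $X\neq\emptyset$. Then $W\wr_X G$ is
finitely presented exactly when the following three conditions hold:
\begin{itemize}
\item[(i)] both $G$ and $W$ are finitely presented;
\item[(ii)] the stabilizer $G_x$ of each $x\in X$ is finitely generated;
\item[(iii)] the diagonal action of $G$ on $X^2$ has finitely many orbits.
\end{itemize}
\end{thm}

The assumption $X\neq\emptyset$, made in \cite[Theorem 2.11]{Cor}, is
needed because $W\wr_\emptyset G=G$ for every $W$.

The substance of the theorem is that the conditions are necessary. In
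\cite{Cor} this is proved by constructing three sequences of groups, one
for each condition, which converge to the wreath product without
stabilizing. Two of them are built from graph products over
$G$-invariant graphs, which are described using cosets and double
cosets. Kropholler and Martino \cite[Theorem 2.4]{KM} extend the
statement to graph-wreath products and refer to the same method for the
proof; this method also underlies \cite{GT}. Homological versions of the
theorem are proved in \cite{BBG,BCK}.

The proof below constructs no such sequence, and needs no explicit
presentation to obtain necessity. We start from any finite set of
defining relators and spell them with letters lying over the points of
$X$. If all letters except those over one point are erased, a relator
becomes a relation of $W$. This observation is used three times.
\begin{itemize}
\item Keeping the letters over one point gives a finite presentation
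of~$W$.
\item Keeping only some of those letters gives finitely many generators
of the stabilizer.
\item Keeping the letters over two points shows that these points occur
together in a translate of a relator, which gives (iii).
\end{itemize}

Several ingredients come from earlier work. The proof of sufficiency is
Cornulier's, and is included to make the paper self-contained. Our
spelling of the relators is the classical Reidemeister--Schreier
rewriting. Detecting a commutator in $W*W$ by killing the other factors
is the idea of \cite[Lemma 2.3]{Cor}, where it is applied to graph
products. Keeping one coordinate to recover $W$ is a combinatorial
counterpart of the quasi-retraction in \cite[Lemma A.4]{FKLZ}. Our
contribution is to perform the erasures directly on the relators, which
makes the intermediate groups unnecessary.

Theorem \ref{main} is proved in \S\ref{s:proof}. The argument in
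\cite{Cor} also produces free subgroups in the kernels of finitely
presented covers. In \S\ref{s:app}, which is not needed for the theorem,
we check that erasing letters gives this refinement too.

\section{Finitely presented wreath products}

Throughout, $W\neq\{1\}$, $X\neq\emptyset$ and $\Gamma=W\wr_X G$. We
denote by $\delta_x\colon W\to W^{(X)}$ the inclusion of the
$x$-coordinate, so that $g\delta_x(w)g^{-1}=\delta_{gx}(w)$. We fix a
subset $I\subset X$ meeting each orbit exactly once.

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

We use two textbook facts. The first goes back to B.~H.~Neumann
\cite{Neu}: the kernel of a surjection from a finitely generated group
onto a finitely presented group is the normal closure of a finite set.
The second is that nontrivial elements of different factors of a free
product do not commute \cite[Ch.~IV, \S1]{LS}.

We begin with finite generation (compare \cite[Proposition 2.1]{Cor}).

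\begin{prop}\label{fg}
If $\Gamma$ is finitely generated, then so are $G$ and $W$, and $I$ is
finite.
\end{prop}

\begin{proof}
The group $G$ is a quotient of $\Gamma$. Let
$(f_1,g_1),\dots,(f_n,g_n)$ generate $\Gamma$. Let $W_0$ be generated by
the finitely many values of the $f_k$, and let $X_0$ be the union of the
finitely many orbits meeting their supports. The subgroup
$W_0^{(X_0)}\rtimes G$ contains the generators, so $W_0=W$ and $X_0=X$.
\end{proof}

Next comes sufficiency, for which we follow \cite[Theorem 2.2]{Cor}.

\begin{thm}\label{suff}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} imply that $\Gamma$ is
finitely presented.
\end{thm}

\begin{proof}
By (iii), $I$ is finite. In each of the finitely many orbits of pairs of
distinct points, choose a pair $(i,tj)$ with $i,j\in I$ and $t\in G$.
For $i\in I$, let $W_i=\{w_i:w\in W\}$ be a copy of $W$. Let $\Lambda$
be the free product of $G$ and the $W_i$, modulo the relations
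\[
[G_i,W_i]=1\quad(i\in I),\qquad
[W_i,tW_jt^{-1}]=1\quad\text{for each chosen pair }(i,tj).
\]
Each of these finitely many conditions says that two finitely generated
subgroups commute. Hence $\Lambda$ is finitely presented.

By the first family of relations, $\varepsilon_{gi}(w)=gw_ig^{-1}$
defines a morphism $\varepsilon_x\colon W\to\Lambda$ depending only on
$x=gi$. By the second family, conjugated by elements of $G$, the images
of $\varepsilon_x$ and $\varepsilon_y$ commute whenever $x\neq y$. Since
$g\varepsilon_x(w)g^{-1}=\varepsilon_{gx}(w)$, we obtain a morphism
$\Gamma\to\Lambda$ given by $g\mapsto g$ and
$\delta_x(w)\mapsto\varepsilon_x(w)$. The relations of $\Lambda$ hold in
$\Gamma$, so $g\mapsto g$ and $w_i\mapsto\delta_i(w)$ define a morphism
$\Lambda\to\Gamma$. The two are mutually inverse on generators.
\end{proof}

We turn to necessity. Suppose that $\Gamma$ is finitely generated, and
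use Proposition \ref{fg} to fix a finite generating set $S$ of $W$ with
$1\notin S$. Let $F$ be the free group on the {\em letters}
\[
s_{g,i}\qquad(s\in S,\ g\in G,\ i\in I).
\]
We say that $s_{g,i}$ lies {\em over} the point $gi\in X$. Let $G$ act
on $F$ by $h\cdot s_{g,i}=s_{hg,i}$. The group $F\rtimes G$ is generated
by $G$ and the letters $s_{1,i}$, so it is finitely generated. The
surjection
\[
p\colon F\rtimes G\to\Gamma,\qquad
g\mapsto g,\quad s_{g,i}\mapsto\delta_{gi}(s),
\]
has its kernel $N$ contained in $F$.

For $x\in X$, let $e_x$ be the morphism from $F$ onto the free group
$F(S)$ which erases the letters not over $x$ and drops the subscripts of
the others. The word $e_x(u)$ represents the $x$-coordinate of $p(u)$.
Therefore:
\begin{equation}\label{erase}
\text{if $u\in N$ and $x\in X$, then $e_x(u)$ is trivial in $W$.}
\end{equation}

Given a finite set $R$ of words in $N$, we call {\em relators} the words
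$h\cdot r$ with $h\in G$ and $r\in R$. The normal closure of $R$ in
$F\rtimes G$ is the normal closure of the relators in $F$. Let
$T\subset G$ be the finite set of first subscripts occurring in $R$.
Then:
\begin{equation}\label{window}
\text{every letter $s_{g,i}$ occurring in the relator $h\cdot r$ has
$g\in hT$.}
\end{equation}

\begin{thm}\label{nec}
If $\Gamma$ is finitely presented, then {\rm(i)}, {\rm(ii)} and
{\rm(iii)} hold.
\end{thm}

\begin{proof}
By Neumann's fact, we can choose $R$ so that the relators normally
generate $N$ in $F$. A morphism on $F$ which kills the relators then
kills $N$.

\medskip\noindent
(i) The group $G$ is the quotient of $\Gamma$ by the normal closure of
the finite set $\bigcup_{i\in I}\delta_i(S)$, so it is finitely
presented.

Fix $i\in I$, and let $M$ be the kernel of $F(S)\to W$. By
\eqref{erase}, $e_i(N)\subset M$. Equality holds, because a word in $M$
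becomes a word in $N$ when each $s$ is replaced by $s_{1,i}$. So $M$ is
normally generated by the images of the relators under $e_i$. These
images are finite in number, since $S$ is finite and none of them is
longer than the longest word in $R$. Thus $W$ is finitely presented.

\medskip\noindent
(ii) Fix $i\in I$. It suffices to show that $G_i$ equals its finitely
generated subgroup
\[
K=\langle G_i\cap T^{-1}T\rangle .
\]
The letters over $i$ are the $s_{g,i}$ with $g\in G_i$. If two of them,
with first subscripts $g$ and $g'$, occur in the same relator, then
$g^{-1}g'\in G_i\cap T^{-1}T$ by \eqref{window}, so $gK=g'K$.

Define $\varphi\colon F\to W$ by sending $s_{g,i}$ to $s$ for $g\in K$,
and all other letters to~$1$. In each relator, $\varphi$ keeps either
all the letters over $i$ or none of them. By \eqref{erase} it kills the
relators, hence $N$. Now let $g\in G_i$ and $s\in S$. Since
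$s_{1,i}^{-1}s_{g,i}\in N$, we have $\varphi(s_{g,i})=s\neq1$, and so
$g\in K$.

\medskip\noindent
(iii) Let $x\neq y$ be points of $X$. Define $\psi\colon F\to W*W$ by
sending a letter $s_{g,i}$ to $s$ in the first factor if it lies over
$x$, to $s$ in the second factor if it lies over $y$, and to $1$
otherwise. If $a$ is a letter over $x$ and $b$ is a letter over $y$,
then $[a,b]\in N$ and $\psi([a,b])\neq1$. Hence some relator $h\cdot r$
is not killed by $\psi$. By \eqref{erase}, it must contain both a letter
over $x$ and a letter over $y$. By \eqref{window}, $(h^{-1}x,h^{-1}y)$
belongs to the finite set $(TI)^2$. So there are finitely many orbits
outside the diagonal of $X^2$, and the diagonal consists of $|I|$
orbits.
\end{proof}

Theorems \ref{suff} and \ref{nec} together prove Theorem \ref{main}.

\subsection{An application}\label{s:app}

The same erasures describe what happens when (ii) or (iii) fails. Here
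we also use the normal form theorem for free products, and the following
case of Kurosh's theorem \cite[Ch.~IV, \S1]{LS}: if a morphism defined
on a free product is injective on each factor, then its kernel is free.

\begin{prop}\label{cover}
Let $q\colon\Lambda\to\Gamma$ be a surjection with $\Lambda$ finitely
presented. If {\rm(ii)} or {\rm(iii)} fails, then $\Ker(q)$ maps onto a
non-abelian free group.
\end{prop}

In particular $\Ker(q)$ contains a non-abelian free subgroup, which is
the conclusion of \cite[Proposition 2.10]{Cor}.

\begin{proof}
As $\Gamma$ is finitely generated, $F$, $p$ and $N$ are defined. Take a
finite presentation $\langle a_k\mid\rho_m\rangle$ of $\Lambda$, and
choose $\tilde a_k\in F\rtimes G$ with $p(\tilde a_k)=q(a_k)$. For each
$c$ in a finite generating set of $F\rtimes G$, choose a word $v_c$ with
$c^{-1}v_c(\tilde a)\in N$. Let $R$ consist of these elements and the
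$\rho_m(\tilde a)$, and let $N_R$ be its normal closure in $F\rtimes G$.
Then $a_k\mapsto\tilde a_k$ defines a surjection
$\Lambda\to(F\rtimes G)/N_R$ lifting $q$, and it maps $\Ker(q)$ onto
$N/N_R$. So it is enough to find a morphism $\varphi$ on $F$ which kills
the relators and for which $\varphi(N)$ is free and non-abelian. Below,
a superscript indicates a copy of $W$.

Suppose that $G_i$ is not finitely generated for some $i\in I$. Then
$K=\langle G_i\cap T^{-1}T\rangle$ has infinite index in $G_i$. Let $P$
be the free product of copies $W^C$, for $C\in G_i/K$. Define
$\varphi\colon F\to P$ by sending $s_{g,i}$ to $s^{gK}$ for $g\in G_i$,
and all other letters to $1$. As before, the letters over $i$ in a given
relator all go to one factor, so $\varphi$ kills the relators by
\eqref{erase}. Again by \eqref{erase}, $\varphi(N)$ lies in the kernel
of the map $P\to W$ which is the identity on each factor, so it is free.
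For $s\in S$ and distinct cosets $C_1,\dots,C_4$, it contains
$(s^{C_1})^{-1}s^{C_2}$ and $(s^{C_3})^{-1}s^{C_4}$, which do not
commute.

Suppose that (iii) fails. For some $i\in I$, the pairs $(i,y)$ with
$y\in X$ then represent infinitely many orbits. Choose distinct
$y,z\neq i$ such that the orbits of $(i,y)$ and $(i,z)$ miss $(TI)^2$.
Define $\varphi\colon F\to W^i*(W^y\times W^z)$ by sending the letters
over $i$, $y$ and $z$ to the corresponding copies of $S$, and the others
to $1$. By \eqref{window}, a relator with a letter over $i$ has none
over $y$ or $z$. So the image of each relator lies in one of the two
free factors, and is trivial by \eqref{erase}. Again by \eqref{erase},
$\varphi(N)$ lies in the kernel of the natural map to
$W^i\times W^y\times W^z$, so it is free. For $s\in S$, it contains
$[s^i,s^y]$ and $[s^i,s^z]$, which do not commute.
\end{proof}

\end{document}
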